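\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\qb}{\bar q}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Torpid Mixing of Local Markov Chains on the Discrete Torus\\
with a Nearly Linear Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give lower bounds on the mixing time of local Markov chains on proper
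$q$-colorings of the torus $T_{L,d}=\{0,\ldots,L-1\}^d$. They hold for all large
$d$, all even $L\ge4$ and all $3\le q\le d/(700\log d)$. If a chain has uniform
stationary distribution and recolors at most $\rho L^d$ vertices per step, with
$\rho\lceil q/2\rceil$ at most a constant less than $1$, then its mixing time is
at least $\exp\{\Omega(L^{d-1}/(q\sqrt d+q^2\log d))\}$. For three colors this
is $\exp\{\Omega(L^{d-1}/\sqrt d)\}$ for every $\rho<1/2$, improving the bound
$\exp\{L^{d-1}/(d^4\log^2L)\}$ that Galvin and Randall obtained for
$\rho\le .22$. For fixed $q$, our estimate of the underlying bottleneck is sharp
both in the order of the exponent and in the range of $\rho$. We also deduce
that $q$-colorings of $\Z^d$ have more than one Gibbs measure of maximal entropy
once $d\ge Cq\log q$; this was known for $d\ge Cq^{10}\log^2q$. The proof
combines entropy, reflection positivity and a dimension-free isoperimetric
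inequality.
\end{abstract}

\section{Introduction}

A proper $q$-coloring of a graph $G=(V,E)$ is a map
$\chi:V\to\{0,\ldots,q-1\}$ that takes different values at the two ends of every
edge. Write $\cC_q=\cC_q(G)$ for the set of these maps and $\pi_q$ for the
uniform distribution on $\cC_q$. Drawing a sample from $\pi_q$ is a central
problem of approximate counting. It also arises in physics, where $G$ is a piece
of $\Z^d$ and $\pi_q$ is the antiferromagnetic Potts model at temperature zero.

The usual method is to run a Markov chain that preserves $\pi_q$ and changes few
vertices at a time. The simplest such chain is the {\em Glauber dynamics}
$\cM_q$, which proposes a uniformly random color at a uniformly random vertex and
accepts if the coloring remains proper. The cost of the method is the {\em mixing
time} $\tau_\cM$ of the chain $\cM$ (see Section~\ref{sec-partition}), and mixing
is called {\em rapid} or {\em torpid} according to whether or not $\tau_\cM$ is
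polynomial in $|V|$.

With enough colors, mixing is rapid. Jerrum \cite{Jerrum} proved this whenever
$q$ exceeds twice the maximum degree, which in dimension $d$ means $q>4d$. In
planar rectangles it is also rapid for three colors \cite{LRS,GMP} and, by recent
work of Platnick and Randall \cite{PR}, for five.

With few colors in high dimension, each color is expected to favor one of the two
sublattices, and a local chain should find it hard to reverse that preference.
Galvin and Randall \cite{GR} proved this for $q=3$ on the torus of even side
$L\ge4$, using the contour methods of Galvin and Kahn \cite{GK}. They showed that
for large $d$, a chain that recolors at most a $.22$ fraction of the vertices in
each step has
\begin{equation}\label{eq-GR}
\tau_\cM\ge\exp\left\{\frac{L^{d-1}}{d^4\log^2L}\right\}.
\end{equation}
The same bound appears in the paper of Galvin, Kahn, Randall and Sorkin
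\cite{GKRS}, who conjectured that for each $q>3$ and $d\ge d(q)$ the mixing time
of $\cM_q$ is also essentially exponential in $L^{d-1}$. Jenssen and Keevash
\cite{JK}, following Engbers and Galvin \cite{EG}, obtained a lower bound
$\exp\{\Omega(L^d/d^2)\}$ in the regime where $q$ and $L$ are both fixed and
$d\to\infty$.

On the infinite lattice the corresponding phenomenon is the coexistence of several
Gibbs measures of maximal entropy. This was proved for $q=3$ in
\cite{GKRS,Peled}, and for general $q$ by Peled and Spinka \cite{PS} under the
condition $d\ge Cq^{10}\log^2q$. (That such order should force slow mixing for
$q=4,5$ is remarked in the introduction of \cite{PR}.) Peled and Spinka left open
both the correct power of $q$ and the case of periodic boundary conditions. For
independent sets, the analogous question about the power was recently answered by
Hadas and Peled \cite{HP}, whose ideas play an important part below.

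\subsection{Results}

Let $T_{L,d}$ be the graph on $(\Z/L\Z)^d$ in which $x$ is joined to $x\pm e_j$
for $1\le j\le d$. Logarithms are natural, and we put $c_0=10^{-9}$. No effort
has been made to optimize numerical constants.

\begin{thm}\label{thm-glauber}
For all sufficiently large $d$, all $3\le q\le d/(700\log d)$ and all even
$L\ge4$, Glauber dynamics on $\cC_q(T_{L,d})$ has
\[
\tau_{\cM_q}\ge\exp\left\{\frac{c_0L^{d-1}}{2q(\sqrt d+q\log d)}\right\}.
\]
\end{thm}

This proves the conjecture of \cite{GKRS} for $L\ge4$; the case $L=2$ is in
\cite{JK}. By Jerrum's theorem, the range of $q$ is best possible up to a factor
$O(\log d)$.

Theorem~\ref{thm-glauber} is a special case of our main result. As in \cite{GR},
call a chain {\em $\rho$-local} if none of its transitions recolors more than
$\rho|V|$ vertices.

\begin{thm}\label{thm-local}
For each $\delta\in(0,1)$ there is a $d_0(\delta)$ with the following property.
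Let $d\ge d_0(\delta)$, let $L\ge4$ be even, and suppose that
\begin{equation}\label{eq-hyp}
3\le q\le\frac{d}{700\log d}\qquad\text{and}\qquad
0<\rho\le\frac{1-\delta}{\lceil q/2\rceil}.
\end{equation}
Then every $\rho$-local chain $\cM$ on $\cC_q(T_{L,d})$ for which $\pi_q$ is
stationary satisfies
\[
\tau_\cM\ge\exp\left\{\frac{c_0\,\delta L^{d-1}}{q(\sqrt d+q\log d)}\right\}.
\]
\end{thm}

For $q=3$, any fixed $\rho<1/2$ and large $d$, the conclusion gives
\[
\tau_\cM\ge\exp\left\{\frac{c_0(1-2\rho)}{6}\cdot\frac{L^{d-1}}{\sqrt d}\right\}.
\]
Compared with \eqref{eq-GR}, the factor $\log^2L$ is gone, $d^4$ has become
$\sqrt d$, and $.22$ has become $1/2$. Proposition~\ref{prop-sharp} shows that for
fixed $q$ the bottleneck we use has probability
$\exp\{-\Theta(L^{d-1}/\sqrt d)\}$, and that it ceases to be a bottleneck at
$\rho=1/\lceil q/2\rceil$. We do not prove a matching upper bound on the mixing
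time itself, and we do not claim that the exponent has the best dependence on $q$.

Our estimate also has a consequence on $\Z^d$. A {\em Gibbs measure} is a
probability measure on $\cC_q(\Z^d)$ under which the coloring of any finite set,
given the colors outside it, is uniform among the proper completions. It has {\em
maximal entropy} if it is invariant under a full-rank lattice of translations and
its entropy per site equals
$h_{\rm top}=\lim_k k^{-d}\log|\cC_q(\{1,\ldots,k\}^d)|$.

\begin{thm}\label{thm-gibbs}
For all sufficiently large $d$ and all $3\le q\le d/(700\log d)$, proper
$q$-colorings of $\Z^d$ admit more than one Gibbs measure of maximal entropy.
\end{thm}

Thus $d\ge Cq\log q$ suffices for coexistence. The Gibbs measure is unique for
$q>4d$ (see \cite{PS}), so the correct power of $q$ is $1$. In their range, Peled
and Spinka also classify the measures of maximal entropy, which we do not attempt.

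\subsection{Techniques}

We keep the cut used in \cite{GR}, which consists of the colorings in which color
$0$ is about equally common on the two sublattices. We bound its probability by a
different method, in three steps.

The first step is an entropy estimate on the hypercube $\{0,1\}^d$, in the
tradition of Kahn \cite{Kahn}, Galvin and Tetali \cite{GT} and Engbers and Galvin
\cite{EG}. The second carries this estimate to $T_{L,d}$ by the chessboard
argument of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS}. These two steps follow
the plan of Hadas and Peled \cite{HP} for the hard-core model. In particular,
theirs is the idea of {\em sparse exposure}: one reveals the local phase at a
sparse random set of vertices, and shows that the entropy this saves exceeds the
cost of encoding what was revealed. They also pass from a torus of fixed side to
the lattice by reflection positivity, and suggest that this passage should work
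for other spin systems.

For colorings we expose the set of colors that a vertex sees on its neighbors. We
never need to decide which of the exponentially many ordered patterns is present,
and this is what lets $q$ be nearly linear in $d$. We expose vertices at a rate of
order $1/(q\log d)$, which for small $q$ is far above $1/d$. As a result we control
the square root of the number of disagreements around a vertex, the quantity that
appears in Talagrand's isoperimetric inequality \cite{Talagrand}. This is the
source of the sharp factor $\sqrt d$.

The third step is geometric. We prove a form of Talagrand's inequality on the
torus in which each connected piece of the boundary is weighted according to its
size, and we bound an exponential moment of the weighted sum. One large interface
and many small ones are then handled together, with no loss of a power of
$\log L$. (For the ferromagnetic Potts model at its transition point, Borgs,
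Chayes and Tetali \cite{BCT} removed such logarithms using Pirogov--Sinai theory.)

\section{Partitioning the state space}\label{sec-partition}

For a chain $\cM$ on $\cC_q$ with transition matrix $P$, let
\[
\tau_\cM=\min\Big\{t:\ \max_\chi\|P^t(\chi,\cdot)-\pi_q\|_{\rm tv}\le1/e\Big\},
\]
with $\tau_\cM=\infty$ if there is no such $t$. From now on $V$ is the vertex set
of $T_{L,d}$, and $\cE$ and $\cO$ are the sets of vertices with even and odd
coordinate sum. We abbreviate
\[
n=L^d,\qquad \qb=\lceil q/2\rceil,\qquad R=\sqrt d+q\log d .
\]
The {\em imbalance} of a coloring is
\[
\bar\beta(\chi)=\frac{|\chi^{-1}(0)\cap\cE|-|\chi^{-1}(0)\cap\cO|}{n/2}.
\]
Following \cite{GR}, set
\[
\cC_q^{b,\rho}=\{\chi:|\bar\beta(\chi)|\le\rho\}
\qquad\text{and}\qquad
\cC_q^{\cE,\rho}=\{\chi:\bar\beta(\chi)>\rho\}.
\]
A unit translation reverses the sign of $\bar\beta$, so
$\pi_q(\cC_q^{\cE,\rho})=(1-\pi_q(\cC_q^{b,\rho}))/2$.

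We recall the conductance argument of Dyer, Frieze and Jerrum \cite{DFJ}. One step
of a $\rho$-local chain changes $\bar\beta$ by at most $2\rho$, so the chain can
leave $\cC_q^{\cE,\rho}$ only by entering $\cC_q^{b,\rho}$. Start it from $\pi_q$
conditioned on $\cC_q^{\cE,\rho}$. By stationarity, its law at every time is
pointwise at most $\pi_q/\pi_q(\cC_q^{\cE,\rho})$. So it leaves within $t$ steps
with probability at most $t\,\pi_q(\cC_q^{b,\rho})/\pi_q(\cC_q^{\cE,\rho})$. While
this is at most $1/8$, the distance from $\pi_q$ is at least $3/8>1/e$. Hence
\[
\tau_\cM\ge\frac{1-\pi_q(\cC_q^{b,\rho})}{16\,\pi_q(\cC_q^{b,\rho})}.
\]
Local chains on the torus need not be ergodic. The argument bounds the time to
escape from almost half of the state space, so it is informative even when they
are not. Theorem~\ref{thm-local} is now a consequence of the next statement.

\begin{thm}\label{thm-main}
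For each $\delta\in(0,1)$ there is a $d_0(\delta)$ such that if $d\ge d_0(\delta)$,
$L\ge4$ is even and \eqref{eq-hyp} holds, then
\[
\pi_q(\cC_q^{b,\rho})\le\exp\left\{-\frac{2c_0\,\delta L^{d-1}}{qR}\right\}.
\]
\end{thm}

For fixed $q$, neither the range of $\rho$ nor the order of the exponent can be
improved here.

\begin{prop}\label{prop-sharp}
Let $q\ge3$ and $\rho\in(0,1)$, and let $L\ge4$ be even.
\begin{enumerate}
\item[(a)] If $\rho\ge1/\qb$, then $\pi_q(\cC_q^{b,\rho})\ge1/q$.
\item[(b)] If $d$ is sufficiently large in terms of $\rho$, then
$\pi_q(\cC_q^{b,\rho})\ge\exp\{-C\rho^{-2}L^{d-1}(\log q)/\sqrt d\}$, where $C$ is
an absolute constant.
\end{enumerate}
\end{prop}

Sections~\ref{sec-proof}--\ref{sec-geometry} prove Theorem~\ref{thm-main}.
Theorem~\ref{thm-gibbs} and Proposition~\ref{prop-sharp} are proved in
Section~\ref{sec-rest}.

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

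\subsection{Setup and overview}\label{subsec-setup}

We examine a coloring of the torus one unit cube at a time. Let $Q$ be the
hypercube $\{0,1\}^d$ and put $N=2^d$. Inside $Q$, we write $\partial v$ for the
set of $d$ neighbors of $v$, and $\langle\cdot\rangle$ for the average over all
edges $uv$ with $u$ even and $v$ odd. Other uniform averages are denoted by
$\avg$, and $\|\cdot\|$ is the Euclidean norm.

Let $\chi\in\cC_q(Q)$. For odd $v$, let $Y_v=\chi(\partial v)$ be the set of
colors that $v$ sees, and let $U_v\subseteq Y_v$ be the set of colors occurring
exactly once on $\partial v$. For even $u$ and a color $c$, let
\[
k_c(u)=|\{w\in\partial u:c\notin Y_w\}|.
\]
We use three statistics of $\chi$:
\begin{align*}
m&=\big\langle\one[0\in Y_v]\big\rangle,\\
\beta&=\big\langle\one[\chi(u)=0]-\one[\chi(v)=0]\big\rangle,\\
\psi&=\big\langle\one[0\in Y_v]\sqrt{k_0(u)}+\one[0\in U_v]\big\rangle.
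\end{align*}
We also write $m^+=m$ and $m^-=1-m$.

These functions are {\em symmetric}, by which we mean invariant under the
parity-preserving automorphisms of $Q$. For $x\in V$, the unit cube
$Q_x=x+\{0,1\}^d$ inherits a parity from the torus. So for $\chi\in\cC_q(T_{L,d})$,
any symmetric $g$ has a well-defined value $g_x$ on the restriction of $\chi$ to
$Q_x$. Each vertex lies in $N$ unit cubes, and therefore
$\avg_x\beta_x=\bar\beta$. Put $\bar m=\avg_xm_x$ and $\bar m^\pm=\avg_xm^\pm_x$.

Informally, $m_x$ is near $1$ where color $0$ lives on $\cE$ and near $0$ where it
lives on $\cO$, while $\psi_x$ measures the amount of interface in $Q_x$.
Lemma~\ref{lem-geometry} says that if $\bar m$ is far from both $0$ and $1$, then
there is a great deal of interface. Lemma~\ref{lem-main} shows that this is
unlikely. It also shows that a coloring is unlikely to have both small imbalance
and $\bar m$ near $0$ or $1$.

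\subsection{Rough blocks}

Let $\ell=L/2$ and $\Lambda=(\Z/\ell\Z)^d$. The {\em blocks}
$B_z=2z+\{0,1\}^d$, $z\in\Lambda$, partition $V$. Given $\chi\in\cC_q(T_{L,d})$,
set
\[
\Psi(z)=\avg_{x\in B_z}\psi_x,\qquad
\Psi(\gamma)=\sum_{z\in\gamma}\Psi(z)\quad(\gamma\subseteq\Lambda).
\]
Put $\alpha=\delta/4000$, and call $z$ {\em rough} if $\Psi(z)\ge\alpha$.

A nonempty subset of $\Lambda$ is {\em linked} if it is connected when points at
graph distance at most $2$ are regarded as adjacent. The {\em clusters} of a set
are its maximal linked subsets. Define
\[
\Phi(\chi)=\sum_\gamma\min\{\ell,|\gamma|\}\,\Psi(\gamma),
\]
where $\gamma$ runs over the clusters of the set of rough points. The following
deterministic fact is proved in Section~\ref{sec-geometry}.

\begin{lemma}\label{lem-geometry}
For $d\ge2$, every $\chi\in\cC_q(T_{L,d})$ satisfies
$\bar m(1-\bar m)\le87(\alpha+\ell^{-d}\Phi)$.
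\end{lemma}

\subsection{The main lemma}

Set
\[
\kappa=\frac1{12000\,qR}\qquad\text{and}\qquad
g^\pm=\frac\delta4\left(\frac{1-\delta/2-5(1-m^\pm)}{\qb}\mp\beta\right).
\]

\begin{lemma}\label{lem-main}
Let $d$ be sufficiently large, let $3\le q\le d/(700\log d)$ and let $L\ge4$ be
even. If $g$ is one of $\kappa\psi$, $g^+$ and $g^-$, then for every $A\subseteq V$,
\[
\E_{\pi_q}\exp\Big\{\sum_{x\in A}g_x\Big\}\le\exp\{|A|/d^3\}.
\]
\end{lemma}

The proof is in Section~\ref{sec-mainlemma}.

\subsection{Proof of Theorem \ref{thm-main} assuming the lemmas}

We take $d$ large in terms of $\delta$. Since $qR\le2d^2$, we may assume that
$\kappa\alpha\ge4/d^3$, and also that $N\ge d^4$.

First consider $\chi\in\cC_q^{b,\rho}$ with $\bar m^\sigma\ge1-\delta/20$ for some
sign $\sigma$. As $|\bar\beta|\le(1-\delta)/\qb$, we have
\[
\avg_xg^\sigma_x\ge\frac{\delta}{4\qb}\Big(1-\frac\delta2-\frac\delta4-(1-\delta)\Big)
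=\frac{\delta^2}{16\qb}.
\]
Apply Markov's inequality and Lemma~\ref{lem-main} with $A=V$. Since
$\qb\le2q/3$, these colorings have total probability at most
\begin{equation}\label{eq-case1}
2\exp\Big\{-n\Big(\frac{\delta^2}{16\qb}-\frac1{d^3}\Big)\Big\}
\le2\exp\Big\{-\frac{\delta^2n}{16q}\Big\}.
\end{equation}

Every other $\chi\in\cC_q^{b,\rho}$ has $\bar m(1-\bar m)\ge\delta/22\ge174\alpha$,
and so $\Phi\ge\alpha\ell^d$ by Lemma~\ref{lem-geometry}. We bound the probability
of this through an exponential moment. Put $a=\kappa N$. For a fixed
$\Gamma\subseteq\Lambda$, Lemma~\ref{lem-main} with $A=\bigcup_{z\in\Gamma}B_z$
gives $\E e^{a\Psi(\Gamma)}\le e^{N|\Gamma|/d^3}$. Therefore
\begin{equation}\label{eq-rough}
\E\Big[e^{a\Psi(\Gamma)/2}\,\one[\text{all of $\Gamma$ is rough}]\Big]
\le e^{-a\alpha|\Gamma|/2}\,\E e^{a\Psi(\Gamma)}
\le e^{-N|\Gamma|/d^3}\le e^{-d|\Gamma|}.
\end{equation}

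Let $\theta_\gamma=\min\{1,|\gamma|/\ell\}$. By convexity,
$e^{\theta t}\le1+\theta e^t$ for $\theta\in[0,1]$, so
\[
e^{a\Phi/(2\ell)}\le\prod_\gamma\big(1+\theta_\gamma e^{a\Psi(\gamma)/2}\big),
\]
the product being over the clusters of rough points. Expand this product. Each
term is indexed by a family of pairwise disjoint linked sets, all of whose points
are rough. Applying \eqref{eq-rough} to the union of each such family, we get
\[
\E e^{a\Phi/(2\ell)}\le\prod_{\gamma\text{ linked}}\big(1+\theta_\gamma e^{-d|\gamma|}\big)
\le\exp\Big\{\frac1\ell\sum_{z\in\Lambda}\ \sum_{\text{linked }\gamma\ni z}e^{-d|\gamma|}\Big\}.
\]
At most $4d^2$ points lie within distance $2$ of a given point. A linked set of
size $k$ containing $z$ is determined by a walk from $z$ around one of its spanning
trees, so there are at most $(4d^2)^{2k}$ such sets. The inner sum is thus at most
$\sum_{k\ge1}(16d^4e^{-d})^k\le1$, and $\E e^{a\Phi/(2\ell)}\le\exp\{\ell^{d-1}\}$.
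Since $a\alpha\ge4$ and $N\ell^{d-1}=2L^{d-1}$, Markov's inequality gives
\begin{equation}\label{eq-case2}
\pi_q(\Phi\ge\alpha\ell^d)\le\exp\{-(a\alpha/2-1)\ell^{d-1}\}
\le\exp\{-\kappa\alpha L^{d-1}/2\}.
\end{equation}
Finally, $\kappa\alpha/2\ge10c_0\delta/(qR)$. So for large $d$ the sum of
\eqref{eq-case1} and \eqref{eq-case2} is at most
$\exp\{-2c_0\delta L^{d-1}/(qR)\}$. \qed

\section{Proof of Lemma \ref{lem-main}}\label{sec-mainlemma}

Let $\eta=\lfloor q^2/4\rfloor=\lfloor q/2\rfloor\,\qb$. Reserving $\qb$ colors for
$\cE$ and the rest for $\cO$ shows that
\begin{equation}\label{eq-trivial}
|\cC_q(T_{L,d})|\ge\eta^{n/2}.
\end{equation}
The heart of the proof is that the same construction nearly accounts for all
colorings of the hypercube, even after they are weighted by $e^{Ng}$.

\begin{lemma}\label{lem-cube}
With $d$, $q$ and $g$ as in Lemma~\ref{lem-main},
\[
\sum_{\chi\in\cC_q(Q)}e^{Ng(\chi)}\le\eta^{N/2}e^{N/d^3}.
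\]
\end{lemma}

\subsection{Entropy on the hypercube}

In this subsection we prove Lemma~\ref{lem-cube}, and $\cE$ and $\cO$ denote the
two sides of $Q$. We write $H$ for Shannon entropy. Besides the chain rule and
subadditivity we use two standard facts, along with their conditional forms. The
first is Shearer's inequality \cite{CGFS}: if each coordinate of a random vector
$X$ lies in $k$ of the sets $A_i$, then $kH(X)\le\sum_iH(X_{A_i})$. The second is
that for a random variable $\xi$ with values in a finite set $A$, and any real
function $\phi$ on $A$,
\begin{equation}\label{eq-gibbs}
H(\xi)+\E\phi(\xi)\le\log\sum_{s\in A}e^{\phi(s)}.
\end{equation}
In particular, a $\{0,1\}$-valued $\xi$ has
\begin{equation}\label{eq-bit}
H(\xi)\le(6\log d)\,\E\xi+d^{-6}.
\end{equation}

Let $X$ be a random element of $\cC_q(Q)$ with $\Pr(X=\chi)$ proportional to
$e^{Ng(\chi)}$. All the quantities of Section~\ref{subsec-setup} are now evaluated
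at $X$. We have
\begin{equation}\label{eq-free}
\log\sum_\chi e^{Ng(\chi)}=H(X)+N\,\E g.
\end{equation}
Since $g$ is symmetric, the law of $X$ is invariant under parity-preserving
automorphisms. So $\E|U_v|$ is the same for all odd $v$, and
\[
D=\E|Y_v\triangle Y_w|=2\,\E|Y_v\setminus Y_w|
\]
is the same for all odd $v,w$ at distance $2$.

We expose $Y_w$ on two sets of odd vertices. The first is a fixed set $S_0$ with
$|S_0|\le N/d^5$ such that every odd vertex is within distance $6$ of $S_0$. It
exists for large $d$ because a $k$-regular graph has a dominating set of density at
most $(1+\log(k+1))/(k+1)$ \cite[Theorem 1.2.2]{AS}; apply this to the distance-$6$
graph on $\cO$, for which $k=\binom d6$. The second is a random set $S$,
independent of $X$, that contains each odd vertex independently with probability
\[
p=\frac1{700\,q\log d}.
\]
Our hypothesis on $q$ says exactly that $p\ge1/d$. Put
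\[
Z=\big(S,(Y_w)_{w\in S_0\cup S}\big).
\]
For odd $v$, let $\hat Y_v$ consist of $Y_v$ together with the set of pairs
$(u,X_u)$ for which $u\in\partial v$ and $X_u\in U_v$. Everything will be compared
with the {\em deficit}
\[
\Delta=\log\eta-\big\langle H(X_u\mid\hat Y_v,Z)+H(X_v\mid Y_v)\big\rangle.
\]
We first show that disagreements produce a deficit.

\begin{claim}\label{claim-gain}
We have
\[
\E|U_v|\le2q\Delta,\qquad
\E\Big\langle\sum_{c\in Y_v}\min\{1,pk_c(u)\}\Big\rangle\le4q\Delta
\qquad\text{and}\qquad D\le9q\Delta.
\]
\end{claim}

\begin{proof}
Fix an edge $uv$. Let $W_u=\bigcap_{w\in S\cap\partial u}Y_w$, an empty intersection
being the set of all colors, and note that $X_u\in W_u$. The set
\[
J=U_v\cup(Y_v\setminus W_u)\subseteq Y_v
\]
is determined by $(\hat Y_v,Z)$, as is the event $\{X_u\in U_v\}$.

If $X_u\notin U_v$, then $X_u$ is one of the $s=|Y_v|-|J|$ elements of
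$Y_v\setminus J$. If $X_u\in U_v$, then $\hat Y_v$ determines $X_u$, and we put
$s=1$. In this case $|Y_v|\ge2$, so $s\le|Y_v|/2$. In both cases
$s\le|Y_v|-|J|/2$. Also, $X_v$ is one of the $s'=q-|Y_v|$ colors outside $Y_v$.
Since $\lfloor k^2/4\rfloor/k$ is nondecreasing in $k$,
\[
ss'\le\Big\lfloor\frac{(s+s')^2}4\Big\rfloor\le\eta\,\frac{s+s'}q
\le\eta\Big(1-\frac{|J|}{2q}\Big).
\]
The two entropies in the definition of $\Delta$ sum to at most $\E\log(ss')$, and it
follows that $\langle\E|J|\rangle\le2q\Delta$. This gives the first inequality.

Given $X$, a color $c$ lies outside $W_u$ with probability
$1-(1-p)^{k_c(u)}\ge\frac12\min\{1,pk_c(u)\}$. This gives the second inequality.

For the third, $p\ge1/d$ implies $\min\{1,pk_c(u)\}\ge k_c(u)/d$, and
\[
\E\sum_{c\in Y_v}k_c(u)=\sum_{w\in\partial u}\E|Y_v\setminus Y_w|=\frac{(d-1)D}2 .
\]
So $(d-1)D/(2d)\le4q\Delta$, which suffices for $d\ge9$.
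\end{proof}

Next we show that the exposure costs at most half of the deficit.

\begin{claim}\label{claim-loss}
$H(X)\le N\big(\frac12\log\eta-\frac14\Delta+d^{-3}\big)$.
\end{claim}

\begin{proof}
Let $v$ be odd, and choose $w\in S_0$ within distance $6$ of $v$. By the triangle
inequality, $\E|Y_v\triangle Y_w|\le3D$. Given $Y_w$, we can recover $\hat Y_v$ from
the $q$ indicators $\one[c\in Y_v\triangle Y_w]$ and the $qd$ indicators
$\one[X_u=c\in U_v]$, $u\in\partial v$. So by \eqref{eq-bit} and
Claim~\ref{claim-gain},
\[
H(\hat Y_v\mid Y_{S_0})\le(6\log d)(3D+\E|U_v|)+q(d+1)d^{-6}
\le\Theta:=174\,q\Delta\log d+d^{-4}.
\]
Since $S$ is independent of $X$, this implies
\[
H(Z\mid S)\le H(Y_{S_0})+p\sum_{v\in\cO}H(Y_v\mid Y_{S_0})
\le\frac N{d^4}+\frac N2\,p\,\Theta.
\]
The sets $\partial v$, $v\in\cO$, cover each even vertex $d$ times. By Shearer's
inequality,
\begin{align*}
H(X\mid Z)&\le H(X_\cE\mid Z)+H(X_\cO\mid X_\cE)\\
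&\le\sum_{v\in\cO}\Big(\frac1dH(X_{\partial v}\mid Z)+H(X_v\mid Y_v)\Big)\\
&\le\sum_{v\in\cO}\Big(\frac1dH(\hat Y_v\mid Z)
+\frac1d\sum_{u\in\partial v}H(X_u\mid\hat Y_v,Z)+H(X_v\mid Y_v)\Big)\\
&\le\frac N2\Big(\frac\Theta d+\log\eta-\Delta\Big).
\end{align*}
Now $H(X)=H(X\mid S)=H(Z\mid S)+H(X\mid Z)$, and the choice of $p$ gives
$(p+1/d)\Theta\le2p\Theta\le\Delta/2+d^{-4}$. The claim follows.
\end{proof}

In view of \eqref{eq-free} and Claim~\ref{claim-loss}, the next claim completes the
proof of Lemma~\ref{lem-cube}.

\begin{claim}
Each of $\kappa\,\E\psi$, $\E g^+$ and $\E g^-$ is at most $\Delta/4$.
\end{claim}

\begin{proof}
For an integer $0\le k\le d$ we have
$\sqrt k\le\min\{\sqrt d,k\}\le700R\min\{1,pk\}$. So Claim~\ref{claim-gain} gives
\[
\E\psi\le2800\,qR\Delta+2q\Delta\le3000\,qR\Delta=\Delta/(4\kappa).
\]

Now fix a sign $\sigma$. Given $Y_v$, we know that $X_u\in Y_v$ and
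$X_v\notin Y_v$. Two applications of \eqref{eq-gibbs} give
\[
H(X_u\mid Y_v)+H(X_v\mid Y_v)-\sigma\delta\,\E\big(\one[X_u=0]-\one[X_v=0]\big)
\le\E\log\Xi_v,
\]
where
\[
\Xi_v=\Big(\sum_{c\in Y_v}e^{-\sigma\delta\one[c=0]}\Big)
\Big(\sum_{c\notin Y_v}e^{\sigma\delta\one[c=0]}\Big).
\]
Of $Y_v$ and its complement, let the one containing $0$ have size $s$, and put
$s'=q-s$. For a fraction $m^\sigma$ of the odd vertices $v$, color $0$ has weight
$e^{-\delta}$ in $\Xi_v$. Since
$(s-1)s'\le\lfloor(q-1)^2/4\rfloor=\eta(1-1/\qb)$, these vertices have
\[
\Xi_v=e^{-\delta}ss'+(1-e^{-\delta})(s-1)s'
\le\eta\Big(1-\frac{\delta-\delta^2/2}{\qb}\Big).
\]
For the other vertices color $0$ has weight $e^\delta$, and
\[
\Xi_v=ss'+(e^\delta-1)s'\le\eta+2\delta(q-1)\le\eta\Big(1+\frac{4\delta}{\qb}\Big).
\]
Averaging over edges, and using $H(X_u\mid\hat Y_v,Z)\le H(X_u\mid Y_v)$, we obtain
\[
\Delta\ge\delta\,\E\left(\frac{(1-\delta/2)m^\sigma-4(1-m^\sigma)}{\qb}-\sigma\beta\right)
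\ge4\,\E g^\sigma.\qedhere
\]
\end{proof}

\subsection{From the hypercube to the torus}

For $A\subseteq V$ put
\[
F(A)=e^{-|A|/d^3}\,\E_{\pi_q}\exp\Big\{\sum_{x\in A}g_x\Big\}.
\]
We must show that $F(A)\le1$, and we begin with $A=V$. Split $V$ into $N$ classes
according to the coordinates mod $2$. For each class $K$, the $n/N$ cubes $Q_x$,
$x\in K$, partition $V$. Dropping the constraints between these cubes, and using
Lemma~\ref{lem-cube} and \eqref{eq-trivial}, we find that
\[
\E_{\pi_q}\exp\Big\{N\sum_{x\in K}g_x\Big\}
\le\eta^{-n/2}\big(\eta^{N/2}e^{N/d^3}\big)^{n/N}=e^{n/d^3}.
\]
H\"older's inequality over the $N$ classes now gives $F(V)\le1$.

The passage to general $A$ is the chessboard estimate \cite{FILS,Biskup}, whose
short proof we include. We identify $x$ with $Q_x$. Two hyperplanes $\{x_j=i\}$ and
$\{x_j=i+L/2\}$ cut the torus into two closed halves, and each unit cube lies in
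exactly one of them. The reflection $x_j\mapsto2i-x_j$ exchanges the halves and
preserves parity. Given the colors on the hyperplanes, the colorings of the two
halves are independent, and their laws are mirror images. Let $A_1$ consist of the
cubes of $A$ in the first half together with their reflections, and define $A_2$
likewise from the second half. Then $|A_1|+|A_2|=2|A|$. Conditioning on the
hyperplanes, and using the symmetry of $g$ and the Cauchy--Schwarz inequality, we get
\[
F(A)^2\le F(A_1)F(A_2).
\]
So if $A$ maximizes $F$, then so do $A_1$ and $A_2$.

Suppose that $\max F>1$. Then a maximizer is nonempty. If a maximizer contains a
box of cubes whose $j$th side is $k\le L/2$, then reflecting in a face of the box
gives a maximizer containing a box with $j$th side $2k$ and the other sides
unchanged. Start from a single cube and repeat, passing to a sub-box of side $L/2$
when necessary. We find that $V$ is a maximizer, contradicting $F(V)\le1$. This
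proves Lemma~\ref{lem-main}. \qed

\section{Proof of Lemma \ref{lem-geometry}}\label{sec-geometry}

\subsection{An isoperimetric inequality}

In this subsection $\ell\ge2$ and $d\ge1$ are arbitrary, and
$\Lambda=(\Z/\ell\Z)^d$. For $h:\Lambda\to\mathbb R$ put
$\osc h=\avg_{z,z'}|h(z)-h(z')|$. Say that $b:\Lambda\to[0,\infty)^d$ {\em controls}
$h$ if
\[
|h(z)-h(z+e_j)|\le b_j(z)+b_j(z+e_j)\qquad\text{for all $z$ and $j$.}
\]
Equivalently, for all $z$ and $j$ there is an {\em intermediate value} $h_j(z)$ that
is within $b_j(z)$ of $h(z)$ and within $b_j(z+e_j)$ of $h(z+e_j)$.

For Boolean functions and $\ell=2$, the next lemma is essentially Talagrand's
inequality \cite{Talagrand} in the robust form of Khot, Minzer and Safra \cite{KMS}.
The interpolation in its proof is modeled on that of Ivanisvili, van Handel and
Volberg \cite{IVV}.

\begin{lemma}\label{lem-iso}
If $b$ controls $h$, then $\osc h\le3\ell\avg_z\|b(z)\|$.
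\end{lemma}

\begin{proof}
Put $a_j(z,1)=h_j(z)-h(z)$, $a_j(z,-1)=h_j(z-e_j)-h(z)$ and $a_j(z,0)=0$. For
$s\in\{-1,0,1\}$ we then have $|a_j(z,s)|\le b_j(z)$ and
\[
h(z+se_j)-h(z)=a_j(z,s)-a_j(z+se_j,-s).
\]
Let $z$ be uniform in $\Lambda$. Let each $\xi_j$ take the values $-1,0,1$ with
probabilities $\frac14,\frac12,\frac14$, and let each $\omega_j$ be Bernoulli with
mean $t\in(0,1)$, all independently. Set $y=z+\sum_j\omega_j\xi_je_j$. For fixed $z$
and $\xi$,
\[
\frac{d}{dt}\E_\omega h(y)
=\sum_j\big(\E_\omega[h(y)\mid\omega_j=1]-\E_\omega[h(y)\mid\omega_j=0]\big)
=\E_\omega\sum_jA_j,
\]
where
\[
A_j=\frac{1-\omega_j}{1-t}\,a_j(y,\xi_j)-\frac{\omega_j}t\,a_j(y,-\xi_j).
\]
Since $z$ is uniform, $y$ is uniform and independent of $(\xi,\omega)$. Given $y$,
the $A_j$ are therefore independent, with mean $0$ and second moment at most
$b_j(y)^2/(2t(1-t))$. Bounding $\E|\sum_jA_j|$ by Cauchy--Schwarz given $y$, we get
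\begin{equation}\label{eq-step}
\E|h(z+\xi)-h(z)|\le\int_0^1\frac{dt}{\sqrt{2t(1-t)}}\;\avg_y\|b(y)\|
\le3\avg_y\|b(y)\|.
\end{equation}

Now let $s$ be independent and uniform in $\{0,\ldots,\ell-1\}$. The random walk
with step $s\xi$ has eigenvalues $\E_s\prod_j\cos^2(\pi k_js/\ell)$, $k\in\Lambda$.
For $k\ne0$ these are at most $1/2$, as we see by keeping a single factor with
$k_j\neq0$. So for $f:\Lambda\to\{0,1\}$,
\[
\tfrac12\osc f=\operatorname{Var}f\le\E|f(z+s\xi)-f(z)|
\le\tfrac\ell2\,\E|f(z+\xi)-f(z)|,
\]
the last step being the triangle inequality. Integrating over the level sets of $h$
gives $\osc h\le\ell\,\E|h(z+\xi)-h(z)|$, and \eqref{eq-step} finishes the proof.
\end{proof}

A small piece of the support of $b$ should not be charged the full factor $\ell$.
The following refinement makes this precise.

\begin{lemma}\label{lem-local}
Let $d\ge2$. If $b$ controls $h$ and vanishes outside $\cR\subseteq\Lambda$, then
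\[
\osc h\le12\,\ell^{-d}\sum_\gamma\min\{\ell,|\gamma|\}\sum_{z\in\gamma}\|b(z)\|,
\]
where $\gamma$ runs over the clusters of $\cR$.
\end{lemma}

\begin{proof}
Call a cluster $\gamma$ {\em small} if $|\gamma|\le\ell/4$. Being linked, a small
cluster lies in a box $K$ whose sides are arcs of fewer than $2|\gamma|$ residues.
On a directed edge $(z,z')$, let $\phi(z,z')=h(z')-h(z)$ if the edge meets $\gamma$,
and $\phi(z,z')=0$ otherwise.

A unit square that meets $\gamma$ meets no other cluster, and $h$ is constant along
edges that miss $\cR$. So on such a square $\phi$ agrees with the increments of $h$.
It follows that $\phi$ sums to zero around every unit square. In each coordinate
direction there is also a line around the torus that misses $K$, and $\phi$ vanishes
on it. These lines and the unit squares generate all cycles, so $\phi$ is the
increment of a function $h_\gamma$. The complement of $K$ is connected, so we may
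take $h_\gamma=0$ there.

On any line in direction $e_1$, the function $h_\gamma$ is nonzero at no more than
$2|\gamma|$ points. Its absolute value there is at most twice the sum of $b_1$ over
the points of $\gamma$ on the line. Hence
\[
\osc h_\gamma\le2\avg_z|h_\gamma(z)|\le8\,\ell^{-d}|\gamma|\sum_{z\in\gamma}\|b(z)\|.
\]
The function $h-\sum_{\gamma\text{ small}}h_\gamma$ is controlled by the restriction
of $b$ to the remaining clusters, each of which has $\ell\le4\min\{\ell,|\gamma|\}$.
Apply Lemma~\ref{lem-iso} to this function, and use the triangle inequality for
$\osc$.
\end{proof}

\subsection{Cubes and blocks}

We return to the setting of Lemma~\ref{lem-geometry} and fix
$\chi\in\cC_q(T_{L,d})$.

\begin{claim}\label{claim-cubes}
For every $x\in V$ we have $m_x(1-m_x)\le3\psi_x$. Moreover, the function
$x\mapsto m_x$ on $V$ is controlled by some $b$ with $\|b(x)\|\le2\psi_x$ for all $x$.
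\end{claim}

\begin{proof}
We work inside $Q_x$. For odd $v$ put $f(v)=\one[0\in Y_v]$. Let $v^i$ be the
neighbor of $v$ in direction $i$, and let $v^{ij}=(v^i)^j$. For each $v$ and $i$,
\begin{equation}\label{eq-norm}
\big\|\big(f(v)(1-f(v^{ij}))\big)_{j}\big\|=f(v)\sqrt{k_0(v^i)},
\end{equation}
and the entry with $j=i$ is zero.

Fix $i$. Forgetting coordinate $i$ identifies the odd vertices with
$(\Z/2\Z)^{d-1}$, and a step in direction $j\ne i$ becomes $v\mapsto v^{ij}$. The
vectors in \eqref{eq-norm} then control $f$, so Lemma~\ref{lem-iso} gives
\[
2m_x(1-m_x)=\osc f\le6\avg_vf(v)\sqrt{k_0(v^i)}.
\]
Averaging over $i$ proves the first assertion.

For the second, let $s_j=\avg_{v,i}f(v)(1-f(v^{ij}))$. Let $r_j$ be the fraction of
odd $v$ for which $v^j$ is the only neighbor colored $0$, and put
$b_j(x)=2s_j+2r_j$. We have $\sum_jr_j=\langle\one[0\in U_v]\rangle$. Together with
\eqref{eq-norm} and the convexity of the norm, this gives $\|b(x)\|\le2\psi_x$.

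Let $F$ be a facet of $Q_x$ orthogonal to $e_j$, and let $F'$ be the opposite facet.
Write $f_F$ and $f_{F'}$ for the averages of $f$ over their odd vertices. For each
$i\ne j$, the map $v\mapsto v^{ij}$ exchanges these two sets of odd vertices, so
\[
|m_x-f_F|=\tfrac12|f_F-f_{F'}|\le\avg_vf(v)(1-f(v^{ij})).
\]
Averaging over $i\ne j$ gives $|m_x-f_F|\le\frac d{d-1}s_j\le2s_j$. Now let $m_F$ be
the fraction of odd vertices of $F$ that have a neighbor {\em in $F$} colored $0$.
Then $0\le f_F-m_F\le2r_j$, and so $|m_x-m_F|\le b_j(x)$. The number $m_F$ depends
only on the coloring of $F$. Taking $F=Q_x\cap Q_{x+e_j}$, we see that it serves as
an intermediate value for $m_x$ and $m_{x+e_j}$.
\end{proof}

We now average over blocks. We will twice use the fact that a $[0,1]$-valued
function $f$ with mean $\bar f$ satisfies
\begin{equation}\label{eq-var}
\bar f(1-\bar f)=\avg_{z,z'}f(z)(1-f(z'))\le\avg_zf(z)(1-f(z))+\osc f.
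\end{equation}
For $z\in\Lambda$ let $M(z)=\avg_{x\in B_z}m_x$ and $b'(z)=3\avg_{x\in B_z}b(x)$, so
that $\|b'(z)\|\le6\Psi(z)$. Viewing $B_z$ as $(\Z/2\Z)^d$, and using \eqref{eq-var},
Claim~\ref{claim-cubes} and Lemma~\ref{lem-iso}, we get
\begin{equation}\label{eq-block}
M(z)(1-M(z))\le3\Psi(z)+12\Psi(z)=15\Psi(z).
\end{equation}
Also $b'$ controls $M$. To see this, average the inequality
\[
|m_x-m_{x+2e_j}|\le b_j(x)+2b_j(x+e_j)+b_j(x+2e_j)
\]
over $x\in B_z$, noting that $B_z+e_j\subseteq B_z\cup B_{z+e_j}$.

The blocks that are not rough can be removed by truncation. Let $h(z)$ be the point
of $[36\alpha,1-36\alpha]$ nearest to $M(z)$, and truncate the intermediate values
of $M$ in the same way. Truncation does not increase distances. If $z$ is not rough,
then $M(z)$ is within $30\alpha$ of $0$ or $1$ by \eqref{eq-block}, and
$\|b'(z)\|\le6\alpha$. So every intermediate value on an edge at $z$ truncates to
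$h(z)$. Thus $h$ is controlled by the restriction of $b'$ to the rough points, and
Lemma~\ref{lem-local} gives $\osc h\le72\,\ell^{-d}\Phi$.

Finally, $|M-h|\le36\alpha$ everywhere, and $\avg_z\Psi(z)\le\alpha+\ell^{-d}\Phi$.
By \eqref{eq-var} and \eqref{eq-block},
\[
\bar m(1-\bar m)\le15\avg_z\Psi(z)+\osc h+72\alpha\le87(\alpha+\ell^{-d}\Phi).
\]
This proves Lemma~\ref{lem-geometry}. \qed

\section{Proofs of Theorem \ref{thm-gibbs} and Proposition \ref{prop-sharp}}
\label{sec-rest}

\subsection{Phase coexistence}

Let $\mu$ be a subsequential local limit, as $L\to\infty$ through even values, of the
uniform measures on $\cC_q(T_{L,d})$. It is a translation-invariant Gibbs measure.

We first check that $\mu$ has maximal entropy. Take the boundary coloring of the box
$\{0,\ldots,L/2\}^d$ that has the most proper extensions, and reflect it onto the
boundaries of the $2^d$ copies of this box that make up the torus. The interiors can
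then be filled independently, so
\[
|\cC_q(T_{L,d})|\ge\big(q^{-2dL^{d-1}}|\cC_q(\{0,\ldots,L/2\}^d)|\big)^{2^d}.
\]
Hence $\liminf n^{-1}\log|\cC_q(T_{L,d})|\ge h_{\rm top}$. For a fixed box $K$,
Shearer's inequality applied to the translates of $K$ shows that the coloring of $K$
has entropy at least $|K|n^{-1}\log|\cC_q(T_{L,d})|$ under $\pi_q$. So it has entropy
at least $|K|h_{\rm top}$ under $\mu$, as required.

Let $\beta_K=2(|\chi^{-1}(0)\cap K\cap\cE|-|\chi^{-1}(0)\cap K\cap\cO|)/|K|$. On the
torus, $\bar\beta$ is the average of $\beta_{K+x}$ over $x\in V$, and all the
$|\beta_{K+x}|$ have the same law. Theorem~\ref{thm-main} with $\delta=1/2$ and
$\rho=1/(2\qb)$ therefore gives
$\E_{\pi_q}|\beta_K|\ge\E_{\pi_q}|\bar\beta|\ge\rho/2$. It follows that
$\E_\mu|\beta_K|\ge\rho/2$ for every box $K$.

By the ergodic theorem for $(2\Z)^d$, along $K=\{-2k,\ldots,2k-1\}^d$ the variables
$\beta_K$ converge $\mu$-almost surely and in $L^1$ to a limit $\beta_\infty$, and
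$\E_\mu|\beta_\infty|\ge\rho/2$. This limit is tail measurable and changes sign under
a unit translation. So $\{\beta_\infty>0\}$ and $\{\beta_\infty<0\}$ are disjoint,
$(2\Z)^d$-invariant tail events of positive probability. Conditioning a Gibbs measure
on a tail event gives a Gibbs measure \cite[Chapter 7]{Georgii}, so we obtain two
distinct periodic Gibbs measures. Entropy per site is affine and never exceeds
$h_{\rm top}$, so both have maximal entropy. \qed

\subsection{Sharpness of the bottleneck}

For part (a) of Proposition~\ref{prop-sharp}, define the imbalance of each color as
we did for color $0$. If all $q$ imbalances exceeded $\rho$ in absolute value, then
some $\qb$ colors would each occupy more than $n/(2\qb)$ vertices of the same
sublattice, which is impossible. So every coloring has a color whose imbalance lies
in $[-\rho,\rho]$, and (a) follows from the symmetry between the colors.

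For part (b), we cut the torus along spheres and permute the colors independently in
the pieces. We need a standard Kempe chain fact (cf.\ \cite{FS}): for
$A\subseteq\cE$,
\begin{equation}\label{eq-kempe}
\pi_q(\chi\equiv0\text{ on }A)\ge q^{-|A|}.
\end{equation}
To prove it, for $c=1,\ldots,q-1$ in turn, exchange $0$ and $c$ on each component of
$\chi^{-1}(\{0,c\})$ that contains a vertex of $A$ colored $c$. All even vertices of
such a component have color $c$, so no vertex of $A$ loses the color $0$. The final
coloring is $0$ on $A$. Together with the original colors on $A$ it determines the
original coloring, and \eqref{eq-kempe} follows.

Let $|v|$ be the graph distance from $0$ to $v$. For uniform $v$, this is distributed
as a sum of $d$ independent uniform elements of $\{0,\ldots,\ell-1\}$ plus an
independent binomial. The largest level of the grid $\{0,\ldots,\ell-1\}^d$ has
$O(\ell^{d-1}/\sqrt d)$ points, uniformly in $\ell\ge2$ \cite[Chapter 4]{Anderson}.
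So every sphere $\{|v|=r\}$ has at most $w=C'L^{d-1}/\sqrt d$ vertices, with $C'$
absolute. We take $d$ so large that $w\le\rho^3n/800$.

Put $r_0=-1$. For as long as possible, let $r_i$ be the least odd $r$ such that more
than $\rho^2n/200$ vertices have $r_{i-1}<|v|<r$. This produces $k\le200/\rho^2$
radii $r_1,\ldots,r_k$. Let $\Sigma\subseteq\cO$ be the union of the spheres with
these radii, and let $A\subseteq\cE$ be the set of neighbors of $\Sigma$. Then
$|\Sigma|\le kw\le\rho n/4$ and $|A|\le2kw$. Deleting $\Sigma$ leaves shells
$V_0,\ldots,V_k$ with no edges between them, each of size at most
$\rho^2n/200+2w\le\rho^2n/100$.

Let $\cU$ be the set of proper colorings of $V\setminus\Sigma$ that are constant on
each $A\cap V_i$. By \eqref{eq-kempe}, $|\cU|\ge q^{-3kw}|\cC_q|$. Every member of
$\cU$ extends to a proper coloring of the torus, because $\Sigma$ is independent and
each of its vertices sees at most two colors.

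The set $\cU$ is invariant under adding a constant mod $q$ on any one shell. Fix a
member of $\cU$, add independent uniform constants on all the shells, and let $I$ be
the resulting number of even $0$'s minus the number of odd $0$'s. Then
$\E I=|\Sigma|/q$ and $\operatorname{Var}I\le\sum_i|V_i|^2\le\rho^2n^2/100$. By
Chebyshev's inequality, at least half of the members of $\cU$ have
$|I-|\Sigma|/q|\le\rho n/4$. Coloring $\Sigma$ decreases $I$ by an amount between $0$
and $|\Sigma|$, so the extensions of these members have
$|I|\le\rho n/4+|\Sigma|\le\rho n/2$. They therefore lie in $\cC_q^{b,\rho}$, and
$\pi_q(\cC_q^{b,\rho})\ge\frac12q^{-3kw}$. This proves (b). \qed

\end{document}
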